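\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\wt}{\mathrm{wt}}

\title{Exact sampling of permutations through quantum circuits\\ of optimal size, depth and width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum circuits that apply a uniformly random permutation of $N$ elements to the amplitudes of a $\lceil\log_2N\rceil$-qubit state and record the permutation in an ancillary register. Adhikari's circuit for this task has $O(N^3\log N)$ gates. For every $N$, we construct an exact, measurement-free circuit with $O(N\log N)$ gates, depth $O(\log N)$ and $\log_2N!+o(N)$ qubits in total. We prove that the gate count and depth are optimal up to constant factors, and that the qubit count is optimal up to the $o(N)$ term. The main ingredient is a Boolean circuit of linear size and logarithmic depth that evaluates a permutation and its inverse from a wavelet tree. We also give applications to the two-sample randomization test and to sampling from a conjugacy class.
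\end{abstract}

\section{Introduction}

Uniformly random permutations are needed in statistical testing, in cryptography and in many randomized algorithms. On a sequential computer they are produced in linear time by the Fisher--Yates shuffle \cite{knuth}. A circuit has no random access memory and its running time is fixed in advance, so the cost of exactly uniform sampling by a circuit is a separate question.

In quantum computation, $N$ data points can be stored as the amplitudes of a state $\ket\psi=\sum_{x\in[N]}\psi_x\ket x$ of a \emph{primary register} of $n=\lceil\log_2N\rceil$ qubits, where $[N]=\{0,\dots,N-1\}$. An element $\pi$ of the symmetric group $\Sym_N$ acts on such states by $P_\pi\ket x=\ket{\pi(x)}$. We call a unitary circuit a \emph{sampler} if, for every such $\ket\psi$, it performs
\begin{equation}\label{eq:sampler}
\ket{0\cdots0}\ket\psi\;\longmapsto\;\sum_c\sqrt{q(c)}\,\ket c\,P_{\pi_c}\ket\psi .
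\end{equation}
Here $c$ runs over the basis states of the ancillary qubits, and neither the probability distribution $q$ nor the permutations $\pi_c$ depend on $\ket\psi$. Measuring the ancillary qubits reveals which permutation was applied. The sampler is \emph{exact} if $\pi_c$ is uniform on $\Sym_N$ when $c$ has distribution $q$. Our circuits consist of arbitrary one-qubit gates and CNOT gates, with no restriction on connectivity.

Adhikari \cite{adhikari} derived an exact sampler from the Steinhaus--Johnson--Trotter algorithm. It has $O(N^3\log N)$ gates and $O(N\log N)$ qubits.

Other samplers come from circuits that permute $N$ separate registers, applied to the one-hot encoding of $x$. The first such circuit, due to Barenco et al.\ \cite{barenco97}, has quadratic size. The quantum Fisher--Yates shuffle of Binkowski and Schwiering \cite{binkowski} has $O(N^2\log N)$ gates on $O(N\log N)$ qubits. Berry et al.\ \cite{berry} sort random keys and postselect on their being distinct. With the sorting network of \cite{aks}, this takes $O(N\log^2N)$ gates and depth $O(\log N\log\log N)$. Liu, Childs and Gottesman \cite{lcg} give a deterministic method of depth $O(\log^3N\log\log N)$.

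Recently, Tang et al.\ \cite{tang} encoded a permutation by balanced binary masks on a tree, prepared each mask as a Dicke state, and routed the registers through a sorting network at each node. Combined with the optimal Dicke circuits of Huang et al.\ \cite{huang}, this gives an exact sampler with $O(N\log^2N)$ gates and depth $O(\log^2N)$. Networks of random switches are smaller. Czumaj \cite{czumaj} obtained almost uniform permutations with $O(N\log N)$ switches in depth $O(\log^2N)$. A recent preprint \cite{thorp} shows that $1600n$ rounds of the Thorp shuffle, which use $800Nn$ fair coins, bring $N=2^n$ cards within total variation distance $o(1)$ of uniform. However, a fixed number of fair coins cannot give an exact sampler for $N\ge3$, and even biased coins do not make the Bene\v s network exact in general \cite{nosrati}.

A gate count of $O(N\log N)$ is by itself not hard to reach in the setting (\ref{eq:sampler}). Each transposition of the Fisher--Yates shuffle acts on the primary register with $O(n)$ gates, but the $N-1$ transpositions then act one after another. The difficulty is to be exact, small, shallow and narrow at once. We obtain the following results.

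\begin{itemize}
\item We show that a permutation stored as a truncated wavelet tree of $\log_2N!+o(N)$ bits can be evaluated and inverted by Boolean circuits of size $O(N\log N)$ and depth $O(\log N)$ (Corollary \ref{cor:eval}). Processing the tree level by level takes depth of order $\log^2N$. We overlap the levels by passing positions down the tree one redundant digit at a time.

\item Our main result (Theorem \ref{thm:main}) is an exact sampler for every $N$ with
\[
O(N\log N)\ \text{gates},\qquad \text{depth } O(\log N),\qquad \log_2N!+O\bigl(N2^{-\sqrt{\log_2N}}\bigr)\ \text{qubits}.
\]
As in \cite{adhikari}, each permutation corresponds to exactly one ancillary basis state. To our knowledge, no earlier exact sampler has both this size and this depth, and no earlier sampler of nearly linear size, exact or approximate, has $\log_2N!+o(N)$ qubits.

\item We prove that every exact sampler has at least $\log_2N!$ ancillary qubits, at least $\log_2N!$ two-qubit gates, and depth at least $\log_2N-O(1)$ (Theorem \ref{thm:lower}). Essentially the same bounds hold for approximate samplers, so exactness has no asymptotic cost.

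\item We reduce one run of the randomization test circuit of \cite{adhikari} to $O(N)$ gates besides data loading. We also sample exactly from any conjugacy class with $O(N\log N)$ gates in depth $O(\log N)$.
\end{itemize}

Two recent results are used as black boxes: the multiselection circuits of Holmgren and Rothblum \cite{hr} and the Dicke circuits of \cite{huang}. They are stated as Theorems \ref{thm:hr} and \ref{thm:dicke}.

Section \ref{sec:classical} describes the encoding and its Boolean evaluation circuits. Section \ref{sec:blocks} provides the quantum subroutines. Section \ref{sec:model} contains the sampler, the lower bounds and the randomization test, and Section \ref{sec:class} treats conjugacy classes.

\section{Generation of permutations through balanced splittings}\label{sec:classical}

This section is entirely classical. We work with $\Sym_M$, $M\ge2$, and write $\mu=\lceil\log_2M\rceil$. Positions in words and in ordered sets are counted from $0$. For a binary word $u$ and an integer $p\ge0$, let $r_u(p)$ be the number of ones of $u$ in positions smaller than $p$. Then
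\begin{equation}\label{eq:lip}
0\le r_u(p')-r_u(p)\le p'-p\qquad\text{whenever } p\le p'.
\end{equation}

\subsection{The splitting tree}

Our encoding is the wavelet tree \cite{ggv} of the permutation array. It has been used to store permutations \cite{barbay}, to sample them classically \cite{bacher}, and to superpose them \cite{tang}. We cut the tree off early and store the remaining small permutations as integers, as Munro et al.\ \cite{munro} do for the Bene\v s network.

Fix a height $h\ge1$ with $2^h\le M$. The nodes of the tree are the binary strings $v$ of length $|v|\le h$, and the leaves are those of length $h$. Each node has an interval $I_v$ of length $m_v$ with least element $o_v$. The root $\varnothing$ has $I_\varnothing=[M]$. For an internal node $v$, the first $\lceil m_v/2\rceil$ elements of $I_v$ form $I_{v0}$ and the others form $I_{v1}$. Thus $m_v$ is $M/2^{|v|}$ rounded up or down, and $m_v\le2^{\mu-|v|}$.

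Given $\pi\in\Sym_M$, let $X_v=\pi^{-1}(I_v)$, listed in increasing order. Define $\pi_v\in\Sym_{m_v}$ by requiring that $\pi$ send the $i$-th element of $X_v$ to $o_v+\pi_v(i)$. For an internal node $v$, the \emph{mask} $w_v\in\{0,1\}^{m_v}$ has $i$-th letter $b$ if the $i$-th element of $X_v$ lies in $X_{vb}$. Its weight is $\lfloor m_v/2\rfloor$.

At the leaves we number permutations by the factorization used in \cite{adhikari}. Write $z\in[m!]$ as $z=\sum_{j=1}^{m-1}\zeta_j\,j!$ with $0\le\zeta_j\le j$, and put
\begin{equation}\label{eq:sjt}
\sigma_z=\tau_1\tau_2\cdots\tau_{m-1},\qquad
\tau_j=\underbrace{(j-1,j)(j-2,j-1)\cdots}_{\zeta_j\text{ adjacent transpositions}} .
\end{equation}
The $j+1$ choices of $\tau_j$ represent the right cosets of $\Sym_j$ in $\Sym_{j+1}$. Hence $z\mapsto\sigma_z$ is a bijection from $[m!]$ to $\Sym_m$.

\begin{definition}
The \emph{code} $c(\pi)$ of height $h$ consists of the masks $w_v$ of the internal nodes and, for each leaf $v$, the integer $z_v\in[m_v!]$ with $\sigma_{z_v}=\pi_v$, written with $\lceil\log_2m_v!\rceil$ bits.
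\end{definition}

The part of $c(\pi)$ in the subtree of an internal node $v$ is the code of $\pi_v$ of height $h-|v|$.

\begin{theorem}\label{thm:code}
Every choice of masks of weights $\lfloor m_v/2\rfloor$ and of integers $z_v\in[m_v!]$ is the code of exactly one permutation. The code has at most $\log_2M!+2^h(\mu-h+4)$ bits.
\end{theorem}

\begin{proof}
The masks determine the sets $X_v$ from the root downwards, with $|X_v|=m_v$. The integer at a leaf $v$ then determines the bijection $X_v\to I_v$. This proves the first claim, and so
\[
M!=\prod_{|v|<h}\binom{m_v}{\lfloor m_v/2\rfloor}\prod_{|v|=h}m_v! .
\]
Since $\binom{m}{\lfloor m/2\rfloor}\ge2^m/(m+1)$, the length of the code exceeds $\log_2M!$ by at most
\[
\sum_{|v|<h}\log_2(m_v+1)+2^h\le\sum_{\ell<h}2^\ell(\mu-\ell+1)+2^h\le2^h(\mu-h+4).\qedhere
\]
\end{proof}

For $y\ge0$, let $p_v(y)$ be the number of elements of $X_v$ smaller than $y$. Let $u_{vb}$ be the word with ones where $w_v$ has the letter $b$, padded with zeros to length $2^{\mu-|v|}$. Then
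\begin{equation}\label{eq:descent}
p_\varnothing(y)=\min(y,M),\qquad p_{vb}(y)=r_{u_{vb}}\bigl(p_v(y)\bigr).
\end{equation}
For $1\le k\le h$ define the \emph{descent map}
\[
F_k(x)=(v,p_v(x)),\qquad\text{where } |v|=k \text{ and } x\in X_v .
\]
It is a bijection from $[M]$ to $\{(v,p):|v|=k,\ p\in[m_v]\}$, and it depends only on the masks at depths below $k$. Moreover,
\begin{equation}\label{eq:factor}
F_k(x)=(v,p)\quad\Longrightarrow\quad\pi(x)=o_v+\pi_v(p).
\end{equation}

For example, take $M=8$, $h=2$ and the permutation array $\pi=[5,0,3,6,1,7,4,2]$. The masks are $w_\varnothing=10010110$, $w_0=0101$ and $w_1=0110$, and $(z_{00},z_{01},z_{10},z_{11})=(0,1,1,0)$. Let $x=6$. Position $6$ of $w_\varnothing$ holds a one, preceded by three ones. Position $3$ of $w_1$ holds a zero, preceded by one zero. Hence $F_2(6)=(10,1)$ and $\pi(6)=4+\sigma_1(1)=4$.

\subsection{Pipelined composition of counting functions}

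Boolean circuits have gates of fan-in at most two and, in this section, unrestricted fan-out. They need only be correct on valid inputs. We use the standard circuits that select one of $m$ words of $b$ bits in size $O(mb)$ and depth $O(\log m)$, and those that add or compare $b$-bit integers in size $O(b)$ and depth $O(\log b)$.

Each step of (\ref{eq:descent}) needs the result of the previous one. By (\ref{eq:lip}), however, a rough value of the argument already gives a rough value of the result. We exploit this with redundant digits, most significant first, an idea taken from on-line arithmetic \cite{online}. The first lemma builds the tables we need. The second reads a table when the low digits of the address arrive late.

\begin{lemma}\label{lem:tables}
Let $u$ be a word of length $2^\lambda$, let $0\le\rho\le2^\lambda$, and put $f=\rho+r_u$. From $u$ and $\rho$, a circuit of size $O(2^\lambda)$ and depth $O(\lambda+1)$ computes all the residues
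\[
f(2^sa)\bmod2^{s+4},\qquad 0\le s\le\lambda,\quad 0\le a\le2^{\lambda-s}.
\]
For any one fixed $s$, the full values $f(2^sa)$ can be computed within the same depth bound by $O((\lambda+1)2^{\lambda-s})$ additional gates.
\end{lemma}

\begin{proof}
Let $\wt_s(a)$ be the number of ones in positions $2^sa,\dots,2^s(a+1)-1$. Compute these numbers for increasing $s$ by $\wt_{s+1}(a)=\wt_s(2a)+\wt_s(2a+1)$. Then $f(0)=\rho$ and $f(2^\lambda)=\rho+\wt_\lambda(0)$. For $s=\lambda-1,\dots,0$, the residues at even multiples of $2^s$ are inherited from scale $s+1$. The others are obtained by evaluating
\[
f\bigl(2^s(2a+1)\bigr)=f(2^{s+1}a)+\wt_s(2a)
\]
modulo $2^{s+4}$.

Use ripple-carry adders throughout. The size is $\sum_sO((s+1)2^{\lambda-s})=O(2^\lambda)$. A path in the circuit meets at most $2\lambda+1$ adders. Along the path the bit position never decreases and stays below $\lambda+4$. After each one-bit full adder, the path either leaves the current adder or moves to a higher bit position. Hence its length is $O(\lambda+1)$.

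For the last claim, repeat the downward pass as far as scale $s$ without modular reduction. This takes $O(2^{\lambda-s})$ adders of $O(\lambda+1)$ bits.
\end{proof}

Let $\mathcal D=\{-1,0,1,2,3\}$ be the set of digits.

\begin{lemma}\label{lem:lookup}
Let $0\le s\le\lambda$. Let $T[0],\dots,T[2^{\lambda-s}]$ be three-bit entries, and put $T[i]=0$ for all other $i$. There is a circuit of size $O(2^{\lambda-s})$ that takes these entries and digits $d_s,\dots,d_\lambda\in\mathcal D$, and outputs $T\bigl[\sum_{t=s}^\lambda d_t2^{t-s}\bigr]$. Every path from $d_t$ has length $O(t-s+1)$, and every path from an entry has length $O(\lambda-s+1)$.
\end{lemma}

\begin{proof}
Put $a_{\lambda+1}=0$ and $a_t=2a_{t+1}+d_t$. For $s\le t\le\lambda+1$ define
\[
T_t[i]=T[2^{t-s}a_t+i],\qquad |i|\le3(2^{t-s}-1).
\]
The array $T_{\lambda+1}$ consists of inputs and constants, and $T_s[0]$ is the required output. We have
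\[
T_t[i]=T_{t+1}[i+2^{t-s}d_t],
\]
and the index on the right has absolute value at most $3(2^{t+1-s}-1)$. So $T_t$ is obtained from $T_{t+1}$ by one layer of $O(2^{t-s})$ five-way selectors controlled by $d_t$. Summing over $t$ gives the size. A path from $d_t$ crosses only the layers $t,t-1,\dots,s$.
\end{proof}

\begin{theorem}\label{thm:pipe}
Fix a rooted tree of height $k\ge1$, and integers $\lambda_v\ge0$ at its nodes that do not increase away from the root $\varnothing$. The input is an integer $p_\varnothing$ and, for each node $v'$ with parent $v$, a word $u_{v'}$ of length $2^{\lambda_v}$ and an offset $0\le\rho_{v'}\le2^{\lambda_v}$. Put
\[
p_{v'}=\rho_{v'}+r_{u_{v'}}(p_v),
\]
and suppose that $0\le p_v\le2^{\lambda_v}$ for all $v$. Then all the $p_v$ are computed by a circuit of depth $O(k+\lambda_\varnothing)$ whose size is linear in the total length of the words.
\end{theorem}

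\begin{proof}
Call a sequence $(a_s)_{s\ge0}$ of nonnegative integers an \emph{approximation} of $p$ if
\begin{equation}\label{eq:approx}
a_0=p\qquad\text{and}\qquad 0\le p-2^sa_s<2^{s+1}\quad\text{for all } s.
\end{equation}
Its digits are $d_s=a_s-2a_{s+1}$. The number
\[
2^sd_s=(p-2^{s+1}a_{s+1})-(p-2^sa_s)
\]
lies strictly between $-2^{s+1}$ and $2^{s+2}$, so $d_s\in\mathcal D$. In particular, $d_s$ is determined by $a_s$ and $a_{s+1}$ modulo $8$. If $p\le2^\lambda$, then $a_s\le2^{\lambda-s}$. Hence $a_s=0$ for $s>\lambda$, and $a_s=\sum_{t=s}^\lambda d_t2^{t-s}$ for $s\le\lambda$.

At each node $v$ the circuit computes the digits $d_0,\dots,d_{\lambda_v}$ of an approximation of $p_v$. At the root we take $a_s=\lfloor p_\varnothing/2^s\rfloor$, whose digits are the bits of $p_\varnothing$.

Consider an edge from $v$ to $v'$. Write $\lambda=\lambda_v$, $p=p_v$ and $f=\rho_{v'}+r_{u_{v'}}$, and let $(a_s)$ be the approximation at $v$. Define
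\[
a'_0=f(a_0),\qquad a'_{s+1}=\Bigl\lfloor\frac{f(2^sa_s)}{2^{s+1}}\Bigr\rfloor\quad(s\ge0).
\]
By (\ref{eq:lip}) and (\ref{eq:approx}), $0\le f(p)-f(2^sa_s)<2^{s+1}$. Also $0\le f(2^sa_s)-2^{s+1}a'_{s+1}<2^{s+1}$. Adding these gives $0\le f(p)-2^{s+1}a'_{s+1}<2^{s+2}$. Thus $(a'_s)$ is an approximation of $p_{v'}=f(p)$.

For $0\le s\le\lambda$, the residue of $a'_{s+1}$ modulo $8$ consists of bits $s+1$, $s+2$ and $s+3$ of $f(2^sa_s)$. Lemma \ref{lem:tables} tabulates these three bits for every possible value of $a_s$, without using $p$. Lemma \ref{lem:lookup} then reads the correct entry from the digits $d_s,\dots,d_\lambda$. One more lookup at scale $0$ gives $a'_0$ modulo $8$. Each digit $d'_s$ of $(a'_s)$, $0\le s\le\lambda_{v'}$, now takes $O(1)$ further gates.

Finally, each $d'_s+1$ has three bits, so $p_{v'}=\sum_sd'_s2^s$ is a sum of three binary numbers and a constant. It is converted to binary in size and depth $O(\lambda+1)$. Only the digits, and not this binary value, are passed to the children of $v'$. The whole edge costs $O(2^\lambda)$ gates, which proves the size bound.

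It remains to bound the depth. The digit $d'_s$ uses only the lookups at scales $s$ and $\max(s-1,0)$. Hence there is a path from $d_t$ to $d'_s$ only if $t\ge s-1$. By Lemma \ref{lem:lookup}, such a path has length at most $\kappa(t-s+2)$ for an absolute constant $\kappa$.

A path from an input to an output of the whole circuit reaches a digit of some node within $O(\lambda_\varnothing+1)$ steps. It then passes through digits of successive descendants, with indices $t_0,t_1,\dots,t_j$ for some $j\le k$, and ends in one conversion to binary. The middle part has length at most
\[
\kappa\sum_{i<j}(t_i-t_{i+1}+2)=\kappa(t_0-t_j+2j)\le\kappa(\lambda_\varnothing+2k).\qedhere
\]
\end{proof}

\subsection{Classical circuits for a permutation and its inverse}

To permute a quantum register in place we also need the inverse of $F_k$. Theorem \ref{thm:pipe} does not apply to it directly, because the position of the $p$-th one of a word can jump arbitrarily far when $p$ increases by one. Instead we search for the preimage, testing about $M^{1/4}$ candidates at a time. The candidates share their access to the masks through the following result.

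\begin{theorem}[Holmgren and Rothblum \cite{hr}]\label{thm:hr}
There is a Boolean circuit of size $O(m+J\log^3m)$ and depth $O(\log(m+J))$ that takes a word $u\in\{0,1\}^m$ and $J$ positions in $u$, and outputs the letters of $u$ at those positions.
\end{theorem}

\begin{lemma}\label{lem:batch}
Let $1\le k\le\mu$. Given words $u_\ell$ of length $2^{\mu-\ell}$ for $0\le\ell<k$, put $f_\ell=r_{u_\ell}$ and $g=f_{k-1}\circ\dots\circ f_0$. A circuit of size $O(2^\mu)$ and depth $O(\mu)$ takes these words and $Q\le2^{\lceil\mu/4\rceil}$ integers $y\in[2^\mu]$, and outputs all $Q$ values $g(y)$.
\end{lemma}

\begin{proof}
Let $S=2^{\lceil\mu/2\rceil}$. First compute the full values $f_\ell(Sa)$ for all $\ell$ and all $0\le a\le S$ by Lemma \ref{lem:tables}. For this, pad words shorter than $S$ with zeros, and note that $f_\ell$ is constant beyond the end of $u_\ell$. The total size is $O(2^\mu+\mu^2S)$.

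The function $\hat f_\ell(a)=\lfloor f_\ell(Sa)/S\rfloor$ vanishes at $0$, and by (\ref{eq:lip}) its increments are $0$ or $1$. On $\{0,\dots,S\}$ it therefore equals $r_{\hat u_\ell}$, where $\hat u_\ell$ is the word of its $S$ increments. These words are read off from the values just computed.

Fix one argument $y$. Put $y_0=y$ and $y_{\ell+1}=f_\ell(y_\ell)$, so that $g(y)=y_k$. Put also
\[
\alpha_0=\lfloor y/S\rfloor,\qquad\alpha_{\ell+1}=\hat f_\ell(\alpha_\ell),\qquad\rho_\ell=f_\ell(S\alpha_\ell)\bmod S .
\]
All $\alpha_\ell$ are smaller than $S$. Theorem \ref{thm:pipe}, applied to a path with the words $\hat u_\ell$, computes them in size $O(kS)$ and depth $O(\mu)$. The $\rho_\ell$ are then selected in parallel from the stored values, in size $O(k\mu S)$.

The errors $e_\ell=y_\ell-S\alpha_\ell$ satisfy $e_0=y\bmod S$ and
\[
e_{\ell+1}=\rho_\ell+f_\ell(S\alpha_\ell+e_\ell)-f_\ell(S\alpha_\ell).
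\]
By (\ref{eq:lip}) and induction, $0\le e_\ell<(\ell+1)S$. Let $W$ be the least power of two with $W\ge(k+1)S$. Let $\tilde u_\ell$ consist of the $W$ letters of $u_\ell$ starting at position $S\alpha_\ell$, with zeros beyond the end of $u_\ell$. Then
\[
e_{\ell+1}=\rho_\ell+r_{\tilde u_\ell}(e_\ell).
\]
Once the windows $\tilde u_\ell$ are available, a second application of Theorem \ref{thm:pipe} gives $e_k$, and hence $g(y)=S\alpha_k+e_k$, in size $O(kW)$ and depth $O(\mu)$.

For each $\ell$, we fetch the windows of all $Q$ arguments with a single circuit from Theorem \ref{thm:hr}. It receives $J=QW=O(\mu2^{3\mu/4})$ positions, each computed with $O(\mu)$ gates. Positions beyond the end of $u_\ell$ are redirected to one appended zero. These $k$ circuits run in parallel, and their total size is
\[
\sum_{\ell<k}O\bigl(2^{\mu-\ell}+J\mu^3\bigr)=O\bigl(2^\mu+\mu^52^{3\mu/4}\bigr)=O(2^\mu).
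\]
The remaining work on the $Q$ arguments has size $O(Q\mu^2S)=O(2^\mu)$. The circuit has a constant number of stages, each of depth $O(\mu)$.
\end{proof}

\begin{theorem}\label{thm:descent}
For $1\le k\le h$, both $F_k$ and $F_k^{-1}$ are computed by circuits of size $O(kM)$ and depth $O(\log M)$ that take the masks at depths below $k$ as additional input. The implied constants are absolute.
\end{theorem}

\begin{proof}
To compute $F_k(x)$, apply Theorem \ref{thm:pipe} to (\ref{eq:descent}) on the full binary tree of height $k$, with $\lambda_v=\mu-|v|$ and zero offsets. The words at each level have total length $2^{\mu+1}$. Run this circuit on $x$ and on $x+1$. Since $x\in X_v$ exactly when $p_v(x+1)\ne p_v(x)$, the two results differ at exactly one node $v$ of depth $k$. Finding this node and outputting $(v,p_v(x))$ takes size $O(2^k(\mu-k+1)+k2^k)=O(kM)$ and depth $O(\mu)$.

To compute $x=F_k^{-1}(v,p)$, write $v=b_1\cdots b_k$. In parallel for all $\ell<k$, select the word $u_\ell=u_{b_1\cdots b_{\ell+1}}$. This costs $O(M)$ gates per level. By (\ref{eq:descent}), the function $g$ of Lemma \ref{lem:batch} equals $p_v$. As $x$ is the $p$-th element of $X_v$,
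\[
g(y)\le p\iff y\le x .
\]
Divide the $\mu$ bits of $x$ into at most four blocks of at most $\lceil\mu/4\rceil$ bits, and find the blocks starting from the most significant. For each possible value of the next block, form $y$ from the known blocks, this value, and trailing zeros. The correct value is the largest one with $g(y)\le p$. By Lemma \ref{lem:batch}, each round has size $O(M)$ and depth $O(\mu)$.
\end{proof}

\begin{corollary}\label{cor:eval}
Let $\beta=\mu-h$. The maps $(c(\pi),x)\mapsto\pi(x)$ and $(c(\pi),y)\mapsto\pi^{-1}(y)$ have circuits of size $O(M\log M)+2^{O(\beta)}$ and depth $O(\log M+\beta^2)$. For $\beta=\lceil2\sqrt\mu\rceil$ and large $M$, the size is $O(M\log M)$, the depth is $O(\log M)$, and the code has $\log_2M!+O(M2^{-\sqrt\mu})$ bits.
\end{corollary}

\begin{proof}
First consider a leaf of size $m\le2^\beta$ with integer $z$. The digits $\zeta_j=\lfloor z/j!\rfloor\bmod(j+1)$ are computed in size $2^{O(\beta)}$ and depth $O(\beta+1)$, since integer division has circuits of polynomial size and logarithmic depth \cite{bch}. Each $\zeta_j$ selects the table of $\tau_j$ from a fixed list. Multiply the tables in (\ref{eq:sjt}) along a balanced binary tree. There are at most $\beta$ rounds, and each product consists of $m$ parallel selections. This gives the table of $\sigma_z$, and likewise that of $\sigma_z^{-1}$, in size $2^{O(\beta)}$ and depth $O(\beta^2+1)$. The leaves have at most two different sizes, so two such circuits suffice.

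To compute $\pi(x)$, find $F_h(x)=(v,p)$, select $z_v$ and the constants $o_v$ and $m_v$, and apply (\ref{eq:factor}). To compute $\pi^{-1}(y)$, compare $y$ with all the $o_v$ to find the leaf with $y\in I_v$, and output $F_h^{-1}(v,\sigma_{z_v}^{-1}(y-o_v))$. The selections and comparisons have size $O(M\mu)$ and depth $O(\mu)$. The bound on the length of the code follows from Theorem \ref{thm:code}, as $2^h(\beta+4)\le2M(\beta+4)2^{-2\sqrt\mu}$.
\end{proof}

\section{Quantum circuit implementation of the building blocks}\label{sec:blocks}

A work qubit is \emph{clean} if it starts and ends in $\ket0$. It is \emph{borrowed} if it may start in any state, possibly entangled with other qubits, and the circuit as a whole acts on it as the identity. A Toffoli gate costs $O(1)$ elementary gates \cite{barenco95}.

\subsection{Quantum circuits for bijections}

The following lemma combines the fan-out reduction of Hoover, Klawe and Pippenger \cite{hkp} with Bennett's uncomputation \cite{bennett}.

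\begin{lemma}\label{lem:inplace}
For each valid $c$, let $G_c$ be a bijection between two sets of $b$-bit strings. Suppose that $(c,x)\mapsto G_c(x)$ and $(c,y)\mapsto G_c^{-1}(y)$ have Boolean circuits of size at most $\Sigma$ and depth at most $\Delta$. Then $\ket c\ket x\mapsto\ket c\ket{G_c(x)}$ is implemented exactly on valid inputs with $O(\Sigma+b)$ gates and $O(\Sigma+b)$ clean qubits, in depth $O(\Delta+\log b+1)$.
\end{lemma}

\begin{proof}
We first bound the fan-out. Delete the gates that lead to no output. At each input or gate $g$, replace the outgoing wires by a binary tree of copy gates. By Kraft's inequality, a wire that begins a fraction $\phi$ of the paths from $g$ to the outputs can be placed at depth at most $\lceil\log_2(1/\phi)\rceil$ in this tree. There are at most $b2^\Delta$ paths from $g$ to the outputs, so along any path the terms $\log_2(1/\phi)$ add up to at most $\Delta+\log_2b$. The new circuit has fan-out two, size $O(\Sigma+b)$ and depth $O(\Delta+\log b+1)$.

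Now compute every gate into its own clean qubit. Each layer takes constant depth, because fan-in and fan-out are bounded. Add the outputs to a target register and uncompute. The first circuit thus maps $\ket c\ket x\ket0$ to $\ket c\ket x\ket{G_c(x)}$. The second, with the register of $x$ as its target, erases $x$. A swap of the two registers completes the map.
\end{proof}

\subsection{Quantum circuits for the code state}

By Theorem \ref{thm:code}, the uniform superposition of all codes is a tensor product of one state for each node. At an internal node it is a Dicke state, and at a leaf it is a uniform superposition over an interval.

\begin{theorem}[Huang, Zi, He, Ye and Zheng {\cite[Theorem 1]{huang}}]\label{thm:dicke}
For $m\ge2$ and $1\le K\le m-1$, the uniform superposition of the $m$-bit words of weight $K$ can be prepared exactly from $\ket{0^m}$ with $O(m)$ one-qubit and CNOT gates, in depth $O(\log m)$, without ancillary qubits.
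\end{theorem}

\begin{lemma}\label{lem:uniform}
Let $Z\ge2$ and $b=\lceil\log_2Z\rceil$. The state $Z^{-1/2}\sum_{z\in[Z]}\ket z$ can be prepared exactly with $O(b)$ gates and $O(b)$ clean qubits, in depth $O(\log b+1)$.
\end{lemma}

\begin{proof}
Apply Hadamard gates to $b$ qubits, and rotate one further qubit so that $\ket1$ has amplitude $\sqrt{2^b/(4Z)}$. The component in which $z<Z$ and the extra qubit is $1$ has norm exactly $1/2$. One round of amplitude amplification \cite{bhmt} therefore produces this component exactly, and an $X$ gate resets the extra qubit. The two reflections require a comparison with $Z$ and a test for the zero string. Both have linear size and logarithmic depth.
\end{proof}

\subsection{Selection with borrowed qubits}

We will have to read one part of the code when very few clean qubits remain. For this we use the toggling technique of \cite{barenco95}; see also \cite{lks}.

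\begin{lemma}\label{lem:select}
Let $R_v$, $v\in\{0,1\}^k$, be registers of at most $\Lambda$ qubits each and $K\ge2$ qubits in total. Suppose that $B\ge2$ other qubits can be borrowed. Consider the map that, for an address $v$, adds the contents of $R_v$ bitwise to a buffer $Y$ of $\Lambda$ qubits. It has an exact circuit with $O(K+k2^k)$ gates, $O(k2^k)$ clean qubits and depth $O(k+\lceil K/B\rceil\log K)$.
\end{lemma}

\begin{proof}
For each $v$, compute a clean flag $\phi_v$ that indicates whether the address is $v$. The flags are uncomputed at the end. This takes $O(k2^k)$ gates and qubits and depth $O(k)$. We must add $\bigoplus_v\phi_vR_{v,i}$ to $Y_i$ for every $i$.

The parity of $m$ qubits can be added to a target with $O(m)$ gates, in depth $O(\log m+1)$, with no work qubits: accumulate it along a binary tree of CNOT gates, add it to the target, and undo the tree. Conjugating this circuit by Hadamard gates gives one that adds a single qubit to $m$ targets.

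Split the $K$ qubits $R_{v,i}$ into $O(\lceil K/B\rceil)$ groups of at most $B/2$ qubits, and treat the groups in turn. For each $R_{v,i}$ in the current group, borrow two qubits $D_{v,i}$ and $E_{v,i}$. Consider the following operations, with indices running over the group:
\[
\mathsf F:\ E_{v,i}\leftarrow E_{v,i}\oplus\phi_v,\qquad
\mathsf T:\ D_{v,i}\leftarrow D_{v,i}\oplus E_{v,i}R_{v,i},\qquad
\mathsf P:\ Y_i\leftarrow Y_i\oplus\bigoplus_vD_{v,i}.
\]
Each has depth $O(\log K)$ and size linear in the size of the group. The sequence $\mathsf G=(\mathsf T,\mathsf F,\mathsf T,\mathsf F)$ restores $E_{v,i}$ and adds $\phi_vR_{v,i}$ to $D_{v,i}$. Hence the sequence $(\mathsf P,\mathsf G,\mathsf P,\mathsf G)$ restores all borrowed qubits and adds the contribution of the group to $Y$.
\end{proof}

\section{Quantum circuit model for optimal sampling of permutations}\label{sec:model}

We now take $M=N$, so that $\mu=n$, and fix
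\[
\beta=\lceil2\sqrt n\rceil,\qquad h=n-\beta .
\]
We assume that $N$ is larger than a suitable constant. For the finitely many smaller $N$, the code and circuit of \cite{adhikari} can be used instead.

Preparing the code state and then applying Lemma \ref{lem:inplace} to Corollary \ref{cor:eval} already gives optimal size and depth. However, it uses $\Theta(N\log N)$ work qubits. To avoid them, we apply the top of the tree to the primary register \emph{before} the lower masks are prepared, and use the empty mask qubits as workspace. After that, only one small subtree matters for each basis state.

By Theorem \ref{thm:descent} and Lemma \ref{lem:inplace}, there is an absolute constant $C\ge1$ such that, for every $1\le k\le h$, the map $\ket x\mapsto\ket{F_k(x)}$ controlled by the masks needs at most $CkN$ clean qubits. The pair $F_k(x)=(v,p)$ fits in the primary register, since $p<m_v\le2^{n-k}$. Set
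\[
k=\Bigl\lfloor\frac h{C+1}\Bigr\rfloor,\qquad\text{so that}\qquad Ck\le h-k,\quad k\le n/2,\quad k=\Theta(n).
\]
The ancillary qubits form four registers:
\begin{itemize}
\item $A_1$ holds the masks at depths $0,\dots,k-1$, and has $kN$ qubits;
\item $A_2$ holds the masks at depths $k,\dots,h-1$, and has $(h-k)N$ qubits;
\item $A_3$ holds the leaf integers, and has at most $\beta N$ qubits because $\lceil\log_2m_v!\rceil\le\beta m_v$;
\item $A_4$ is a small work register, which includes a buffer of $\Lambda=n2^{n-k}$ qubits.
\end{itemize}
For $|v|=k$, the code of $\pi_v$ lies in $A_2A_3$ and has at most $\Lambda$ bits.

\begin{algorithm}[ht]
\caption{Exact sampling from $\Sym_N$}\label{alg:main}
\textbf{Input:} $\ket\psi$ in the primary register, and all ancillary qubits in $\ket0$\\
\textbf{Output:} The state (\ref{eq:main})
\begin{algorithmic}[1]
\State For every leaf $v$, prepare the uniform superposition over $[m_v!]$ in $A_3$, taking clean qubits from $A_2$.
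\State Prepare the Dicke states of the masks in $A_1$.
\State Controlled by $A_1$, apply $\ket x\mapsto\ket{F_k(x)}=\ket{v,p}$, taking clean qubits from $A_2$.
\State Prepare the Dicke states of the masks in $A_2$.
\State Using $v$ as the address, add the code of $\pi_v$ to the buffer, borrowing $A_1$.
\State Controlled by $v$ and the buffer, apply $\ket p\mapsto\ket{\pi_v(p)}$.
\State Repeat Step 5, which clears the buffer.
\State Apply the fixed map $\ket{v,y}\mapsto\ket{o_v+y}$ to the primary register.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $N\ge2$ there are an injective encoding $c$ of $\Sym_N$ and a circuit of one-qubit and CNOT gates that performs
\begin{equation}\label{eq:main}
\ket{0\cdots0}\ket\psi\;\longmapsto\;\frac1{\sqrt{N!}}\sum_{\pi\in\Sym_N}\ket{c(\pi)}\ket{0\cdots0}\,P_\pi\ket\psi
\end{equation}
exactly, for every state $\ket\psi$ supported on $[N]$. The circuit has $O(N\log N)$ gates and depth $O(\log N)$, and it acts on $\log_2N!+O\bigl(N2^{-\sqrt{\log_2N}}\bigr)$ qubits in total.
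\end{theorem}

\begin{proof}
We analyse Algorithm \ref{alg:main}. By linearity, it suffices to take $\ket\psi=\ket x$ with $x\in[N]$.

\emph{Workspace in $A_2$.} By Lemma \ref{lem:uniform}, treating all leaves in parallel in Step 1 needs $O(\beta N)=O(N\sqrt n)$ clean qubits. For large $N$ this is less than $(h-k)N=\Theta(Nn)$. Step 3 needs at most $CkN\le(h-k)N$ clean qubits. It returns them to $\ket0$, because $A_1$ is supported on masks of the correct weights. So $A_2$ is in the zero state when Step 4 begins. Steps 2 and 4 need no work qubits, by Theorem \ref{thm:dicke}. Steps 5--8 take their clean qubits from $A_4$.

\emph{Correctness.} The map $F_k$ depends only on $A_1$. By Theorem \ref{thm:code}, the state of $A_1A_2A_3$ and the primary register after Step 4 is therefore
\[
\frac1{\sqrt{N!}}\sum_{\pi\in\Sym_N}\ket{c(\pi)}\ket{F_k^{\pi}(x)},
\]
where $F_k^\pi$ is the descent map of $\pi$. In each term, Steps 5--7 replace $(v,p)$ by $(v,\pi_v(p))$ and restore all other qubits. Step 8 then gives $\ket{\pi(x)}$, by (\ref{eq:factor}).

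\emph{Size and depth.} Steps 1, 2 and 4 act in parallel on disjoint registers. Together they use $O(Nn)$ gates and depth $O(n)$. Step 3 has $O(kN)$ gates and depth $O(n)$.

In Steps 5 and 7, Lemma \ref{lem:select} applies with $K\le Nn$ and $B=kN$. Since $K/B=O(1)$, these steps have $O(Nn)$ gates and depth $O(n)$.

In Step 6, the size $m_v\le2^{n-k}$ takes at most two values, and the leaves below $v$ have size at most $2^\beta$. We run the circuits of Corollary \ref{cor:eval} for both values and select the output according to $v$. By Lemma \ref{lem:inplace}, the step has depth $O(n+\beta^2)=O(n)$, and its numbers of gates and of clean qubits are both
\begin{equation}\label{eq:small}
O\bigl(n2^{n-k}+n2^k\bigr)+2^{O(\sqrt n)} .
\end{equation}

The map in Step 8 is a selection followed by an addition. Its inverse consists of $2^k$ comparisons, a selection and a subtraction. By Lemma \ref{lem:inplace}, it takes $O(n2^k)$ gates and clean qubits and depth $O(n)$.

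Because $k=\Theta(n)$ and $k\le n/2$, the quantity (\ref{eq:small}) is $O(N^{1-\delta})$ for some constant $\delta>0$. The whole circuit therefore has $O(Nn)$ gates and depth $O(n)$.

\emph{Width.} By the bounds above, $A_4$ and the primary register have $O(N^{1-\delta})$ qubits. By Corollary \ref{cor:eval}, $A_1A_2A_3$ has $\log_2N!+O(N2^{-\sqrt n})$ qubits. Since $n\ge\log_2N$, the stated total follows.
\end{proof}

\subsection{Optimality of the circuit}

Counting outcomes bounds the number of qubits, but it says nothing about depth. The following argument gives all three bounds together. It shows that every ancillary qubit on which the permutation depends lies in the light cone of the primary register.

\begin{theorem}\label{thm:lower}
Consider a sampler (\ref{eq:sampler}) made of one- and two-qubit gates, and let $\Gamma=\{\pi_c:q(c)>0\}$. The sampler has at least $\log_2|\Gamma|$ ancillary qubits, at least $\log_2|\Gamma|$ two-qubit gates, and depth at least $\log_2\bigl(1+n^{-1}\log_2|\Gamma|\bigr)$.
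\end{theorem}

\begin{proof}
Build a set $\mathcal L$ of qubits, starting with the primary register. Go through the gates in order, and whenever a gate touches $\mathcal L$, add its qubits to $\mathcal L$. A gate that does not touch $\mathcal L$ at its turn commutes with all earlier gates that did. So the circuit equals a unitary on the ancillary qubits alone, followed by a unitary on the final set $\mathcal L$. Hence the output state $\varrho$ of the qubits outside $\mathcal L$ does not depend on $\ket\psi$.

Write $c=(a,b)$, where $a$ lists the ancillary bits inside $\mathcal L$ and $b$ lists the others. By (\ref{eq:sampler}),
\[
\bra b\varrho\ket{b'}=\sum_a\sqrt{q(a,b)\,q(a,b')}\;\bra\psi P_{\pi_{a,b'}}^\dagger P_{\pi_{a,b}}\ket\psi .
\]
If $\ket\psi$ is the uniform superposition over $[N]$, every inner product on the right is $1$. If $\ket\psi=\ket x$, the inner product is $1$ when $\pi_{a,b}(x)=\pi_{a,b'}(x)$ and $0$ otherwise. The two sums are equal and their coefficients are nonnegative. Therefore $\pi_{a,b}(x)=\pi_{a,b'}(x)$ for every $x$, whenever $q(a,b)$ and $q(a,b')$ are both positive.

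Thus $a$ determines the permutation, and $\mathcal L$ contains at least $\log_2|\Gamma|$ ancillary qubits. Each two-qubit gate adds at most one qubit to $\mathcal L$, and each layer at most doubles $|\mathcal L|$. The three bounds follow.
\end{proof}

For an exact sampler, $|\Gamma|=N!$ and the depth bound is $\log_2N-O(1)$. If the law of $\pi_c$ is only within total variation distance $1/2$ of uniform, then still $|\Gamma|\ge N!/2$. So Theorem \ref{thm:main} is also optimal among such approximate samplers.

Table \ref{tab:compare} compares the constructions. The qubit count of \cite{adhikari} is
\[
n+\sum_{d=2}^N\lceil\log_2d\rceil=n+Nn-2^n+1\ge N\log_2N-N .
\]
By Stirling's formula, this exceeds $\log_2N!$ by at least $(\log_2e-1)N-O(\log N)$. For large $N$, our circuit therefore uses at least $0.44N$ fewer qubits, and its gate bound is smaller by a factor of $N^2$.

\begin{table}[ht]
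\centering\footnotesize
\begin{tabular}{|l|c|c|c|c|}
\hline
Ref. & qubit count & gate count & depth & exact\\ \hline\hline
\cite{adhikari} & $\log_2N!+\Theta(N)$ & $O(N^3\log N)$ & not analysed & yes\\
\cite{binkowski} & $O(N\log N)$ & $O(N^2\log N)$ & $O(N^2\log N)$ & yes\\
\cite{berry} & $O(N\log N)$ & $O(N\log^2N)$ & $O(\log N\log\log N)$ & postselected\\
\cite{lcg} & $O(N\log N)$ & $N\log^{O(1)}N$ & $O(\log^3N\log\log N)$ & yes\\
\cite{tang} with \cite{huang} & $O(N\log N)$ & $O(N\log^2N)$ & $O(\log^2N)$ & yes\\
\cite{thorp}, $N=2^n$ & $O(N\log N)$ & $O(N\log N)$ & $O(\log N)$ & no\\ \hline
Theorem \ref{thm:main} & $\log_2N!+o(N)$ & $O(N\log N)$ & $O(\log N)$ & yes\\
Theorem \ref{thm:lower} & $\ge\log_2N!$ & $\ge\log_2N!$ & $\ge\log_2N-O(1)$ & yes\\ \hline
\end{tabular}
\caption{Resources of samplers. The earlier constructions other than \cite{adhikari} permute $N$ separate registers, and are applied here to the one-hot encoding of the primary register. Sorting is done with the network of \cite{aks}.}
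\label{tab:compare}
\end{table}

\begin{remark}
We note the scope of these results.
\begin{enumerate}
\item Theorem \ref{thm:main} permutes amplitudes, as in \cite{adhikari}. It does not permute $N$ separate registers, and it does not write out the array $[\pi(0),\dots,\pi(N-1)]$. The array can be decoded from the measured code in classical polynomial time.
\item The bounds are asymptotic. We have not optimized the constants, and we expect simpler circuits to be preferable for small $N$.
\item The proof of Theorem \ref{thm:lower} uses that the circuit is unitary and that the amplitudes in (\ref{eq:sampler}) are nonnegative. If arbitrary phases are allowed, counting outcomes still gives $\log_2N!$ qubits and $\Omega(N\log N)$ gates, but we do not claim the depth bound.
\end{enumerate}
\end{remark}

\subsection{The two-sample randomization test}

The quantum randomization test of \cite{adhikari} loads normalized nonnegative data as $\sum_x\sqrt{\omega_x}\ket x$ and applies the sampler. It then measures a flag that tells whether the permuted index lies in a fixed set of size $K$, where $N$ and $K$ are powers of two. The classical processing uses only the flag and the set $X$ of data points sent into the fixed set. Here $X$ is a uniform $K$-subset of $[N]$, and given $X$ the flag is $1$ with probability $\sum_{x\in X}\omega_x$.

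Theorem \ref{thm:main} lowers the cost of one run from $O(N^3\log N)$ to $O(N\log N)$ gates. In fact a single mask is enough.

\begin{proposition}
For all $1\le K<N$, the pair consisting of $X$ and the flag can be sampled exactly from the loaded state with $O(N)$ gates and qubits, in depth $O(\log N)$.
\end{proposition}

\begin{proof}
Prepare the Dicke state of $N$-bit words $w$ of weight $K$ by Theorem \ref{thm:dicke}. Add the $x$-th letter of $w$ to the flag, using a selection circuit made reversible as in Lemma \ref{lem:inplace}. Measure $w$ and the flag, and let $X$ be the support of $w$. The outcome $(X,1)$ has probability $\binom NK^{-1}\sum_{x\in X}\omega_x$, as required.
\end{proof}

This concerns the cost of one run. We claim no advantage over classical Monte Carlo testing.

\section{Random sampling from a conjugacy class}\label{sec:class}

The subsets of $\Sym_N$ sampled in \cite{adhikari} arise by restricting the factors in (\ref{eq:sjt}). Since our circuits also invert the encoded permutation, we can prescribe the cycle type instead.

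\begin{corollary}
For every $\sigma\in\Sym_N$ there is a sampler for which $\pi_c$ is exactly uniform on the conjugacy class of $\sigma$. It has $O(N\log N)$ gates and qubits and depth $O(\log N)$. For the $N$-cycles, and for the fixed-point-free involutions when $N$ is even, all three bounds are optimal up to constant factors.
\end{corollary}

\begin{proof}
Prepare the uniform superposition of all codes by Theorem \ref{thm:dicke} and Lemma \ref{lem:uniform}. By Corollary \ref{cor:eval} and Lemma \ref{lem:inplace}, the map $V:\ket{c(\pi)}\ket x\mapsto\ket{c(\pi)}\ket{\pi(x)}$ takes $O(N\log N)$ gates and clean qubits and depth $O(\log N)$. The same holds for $P_\sigma$, since $\sigma$ and $\sigma^{-1}$ are selections from fixed tables. Applying $V^\dagger$, then $P_\sigma$, then $V$ gives
\[
\frac1{\sqrt{N!}}\sum_{\pi\in\Sym_N}\ket{c(\pi)}\,P_{\pi\sigma\pi^{-1}}\ket\psi .
\]
Every conjugate of $\sigma$ arises from the same number of permutations $\pi$, so the law is uniform on the class.

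The two classes named have $(N-1)!$ and $N!/(2^{N/2}(N/2)!)$ elements. In both cases $\log_2|\Gamma|=\Theta(N\log N)$, and Theorem \ref{thm:lower} applies.
\end{proof}

\section{Conclusion}

A uniformly random permutation of $N$ amplitudes can be applied and recorded exactly with $O(N\log N)$ gates, in depth $O(\log N)$, on $\log_2N!+o(N)$ qubits. This matches the lower bounds for samplers, up to constant factors in size and depth and up to $o(N)$ qubits. The depth comes from pipelining the counting steps of a wavelet tree and inverting their composition by a batched search. The width comes from using the unprepared part of the code as workspace.

We leave two questions open. Can the number of qubits be lowered to $\log_2N!+O(\log N)$ at the same size and depth? Can $N$ separate qubits be permuted exactly uniformly with $O(N\log N)$ gates in depth $O(\log N)$?

\end{document}
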